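# The interface localization transition in 2+1 dimensions occurs at the wetting point

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the lattice Gaussian free field on $\mathbb Z^2$ between two hard walls at distance $2L$, each attracting it through a square well of depth $b$. We prove that the value of $b$ at which the symmetry between the walls breaks converges, as $L\to\infty$, to the wetting point of a single wall. This is the behaviour predicted by Parry and Evans for films with competing walls. Below the wetting point, wide slabs have a unique Gibbs measure, with a repulsive force of order $L^{-3/4}e^{-\sqrt{2\pi}L}$ and an exponentially large susceptibility. Above it, there are two Gibbs measures that stay at bounded distance from the floor and from the ceiling, respectively.

## 1 Introduction

### 1.1 The wetting model with one wall

For finite $\Lambda\subset\mathbb Z^2$ let
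$$H_\Lambda(\phi)=\frac12\sum(\phi_x-\phi_y)^2,$$
where the sum is over the nearest-neighbour edges meeting $\Lambda$. Let $\mathbb P_\Lambda$ be the Gaussian free field with density proportional to $e^{-H_\Lambda}$ and zero boundary values, and let $\mathbb E_\Lambda$ be its expectation. Write $\Lambda_n=\{1,\dots,n\}^2$.

Fix a strip size $a>0$. The free energy of the *wetting model* with pinning strength $b\ge0$ is
$$f(b)=\lim_{n\to\infty}\frac1{n^2}\log\mathbb E_{\Lambda_n}\Big[e^{b\,\#\{x\in\Lambda_n:\ \phi_x\le a\}};\ \phi\ge0\Big].$$
It is convex and nondecreasing, it vanishes at $0$, and it is positive for large $b$. The *wetting point* is
$$b_w=\max\{b\ge0: f(b)=0\}.$$
Caputo and Velenik [CV00] proved that the transition is nontrivial: $b_w>0$, at least for small $a$. We use nothing about $b_w$ beyond its definition. In particular, we do not need the order of the transition.

### 1.2 The wetting model in a slab

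Let $L>a$ and let $g:[0,2L]\to\mathbb R$ be bounded and measurable. A *Gibbs measure for $g$* is a probability measure on $[0,2L]^{\mathbb Z^2}$ whose conditional density in each finite $\Lambda$, given the heights outside, is proportional to
$$\exp\Big(-H_\Lambda(\phi)+\sum_{x\in\Lambda}g(\phi_x)\Big).$$
The boundary values $0$ and $2L$ produce a minimal Gibbs measure $\mu_g^-$ and a maximal one $\mu_g^+$. Both are translation invariant and positively associated. Put
$$g_{b,b'}=b\,\mathbf 1_{[0,a]}+b'\,\mathbf 1_{[2L-a,2L]}.$$

The *slab model* is the case $g=g_{b,b}$, for which we write $\mu^\pm$. The reflection $\phi\mapsto2L-\phi$ exchanges these two measures, so the Gibbs measure is unique exactly when $\mu^+(\phi_0)=L$. By the Griffiths inequality (2.2) below, $\mu^+(\phi_0)$ is nondecreasing in $b$. Hence there is a threshold $b_c(L)\in[0,\infty]$, with uniqueness for $b<b_c(L)$ and symmetry breaking for $b>b_c(L)$. This is the *interface localization transition*.

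Under any Gibbs measure $\pi$ for $g$, the height $\phi_0$ has density $e^{g}p_\pi$, where $p_\pi$ is smooth and positive (see Section 2.2). For $g=g_{b,b'}$ we define the *force on the floor* by
$$\Pi(\pi)=e^bp_\pi(0)-(e^b-1)p_\pi(a).\tag{1.1}$$
The first term is the push of the interface on the hard wall, and the second is its pull on the edge of the well. Thus $\Pi>0$ means that the walls repel each other.

### 1.3 Main results

**Theorem 1.1.** *For every $a>0$, we have $\lim_{L\to\infty}b_c(L)=b_w$.*

This follows from the next two theorems, which describe the two phases. Set
$$\varepsilon_L=L^{-3/4}e^{-\sqrt{2\pi}\,L}.$$
Throughout, $c$ and $C$ are positive constants that depend only on $a$ and $b$.

**Theorem 1.2.** *Let $0<b<b_w$. For all large $L$ the slab model has a unique Gibbs measure $\mu$, and*
$$c\,\varepsilon_L\le\Pi(\mu)\le C\varepsilon_L,\qquad \frac c{\varepsilon_L}\le\sum_{x\in\mathbb Z^2}\operatorname{Cov}_\mu(\phi_0,\phi_x)\le\frac{CL}{\varepsilon_L}.$$

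**Theorem 1.3.** *Let $b>b_w$. For all large $L$ and all $t\ge0$,*
$$\mu^-(\phi_0>t)=\mu^+(\phi_0<2L-t)\le Ce^{-ct^{4/3}}.$$
*In particular, $\mu^-\ne\mu^+$ for all large $L$.*

### 1.4 Motivation: films with competing walls

Consider two coexisting phases in a film whose walls prefer opposite phases. Parry and Evans [PE90, PE92] predicted that the critical point of a thick film is close to the wetting point of a single wall, and not to the bulk critical point. On the wet side they predicted a single "soft mode" phase, in which the interface lies in the middle of the film and the susceptibility is exponentially large in the width. Their analysis rests on Landau theory and scaling arguments. See [SOI91] for a related analysis and [BLF95] for simulations. The slab model is the standard effective interface description of such a film. We are not aware of an earlier proof of the prediction for a short-range model with a two-dimensional interface.

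The closest rigorous results concern walls without attraction. For $b=0$, exponential decay and uniqueness go back to McBryan and Spencer [MS77] and to Bricmont, El Mellouki and Fröhlich [BEF86]. Sakagawa [Sak09] obtained asymptotics for wide slabs. Lebowitz, Mazel and Suhov [LMS96] studied an Ising interface between two walls at low temperature. Mihailescu and Peled [MP26] proved uniqueness for real heights with any even convex interaction. Their result tolerates an outward force that is small in terms of the other parameters, whereas we need a fixed attraction, up to $b_w$, in all wide slabs. In 1+1 dimensions the force between two attractive walls can be computed [BORW05], but no symmetry breaking occurs at finite width.

The main work is the uniqueness statement. In Section 3 we show that a repulsive force implies uniqueness. If the attraction of the ceiling is switched off, the force is automatically repulsive, and below $b_w$ it is a definite fraction of each of the two terms in (1.1) (Section 4). In Section 5 we show that switching the attraction back on changes the ratio $p_\pi(a)/p_\pi(0)$ by $o(1)$. The force therefore keeps its sign.

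## 2 Comparing free energies and Gibbs measures

### 2.1 Free energies

Let
$$F_L(g)=\lim_{n\to\infty}\frac1{n^2}\log\mathbb E_{\Lambda_n}\Big[e^{\sum_{x\in\Lambda_n}g(\phi_x)};\ 0\le\phi\le2L\Big].$$
Since the heights are bounded, the following facts are standard [Geo11]. The limit exists and is convex and nondecreasing in $g$. With the same normalization, it is unchanged under other boundary conditions, including periodic ones. For every Gibbs measure $\pi$ for $g$ and every bounded $u$,
$$\frac1{n^2}\log\pi\big(e^{\sum_{x\in\Lambda_n}u(\phi_x)}\big)\longrightarrow F_L(g+u)-F_L(g).\tag{2.1}$$

**Lemma 2.1.** *Let $\pi=\mu_g^-$, and let $u,v$ be bounded.*

1. *$\pi(u(\phi_0))\le F_L(g+u)-F_L(g)$.*
2. *If $u$ is monotone and $B$ is a square, then $\log\pi\big(e^{\sum_{x\in B}u(\phi_x)}\big)\le|B|\,\big(F_L(g+u)-F_L(g)\big)$.*
3. *If $u$ is nonincreasing and $v$ is nondecreasing, then $F_L(g+u+v)-F_L(g+v)\le F_L(g+u)-F_L(g)$.*

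*Proof.* All three follow from (2.1). For the first, use Jensen's inequality. For the second, tile $\Lambda_n$ by translates of $B$ and use positive association. For the third, note that $e^{\sum u(\phi_x)}$ and $e^{\sum v(\phi_x)}$ are negatively correlated. ∎

Put
$$m_n=\sqrt{2/\pi}\,\Big(\log n-\tfrac38\log\log n\Big),\qquad R=\varepsilon_L^{-1/2},$$
so that $m_R=L+O(1)$. The next lemma is proved in Appendix A.

**Lemma 2.2.**

1. *$F_L(g_{b,0})$ increases to $f(b)$ as $L\to\infty$. In particular, $F_L(g_{b_w,0})\le0$.*
2. *$-C\varepsilon_L\le F_L(0)\le-c\,\varepsilon_L$ for large $L$.*
3. *There are $\kappa>0$ and $n_0$ such that, for all $n\ge n_0$ and all $L$, the potential $u(s)=-\kappa s/n^2$ satisfies $F_L(u)\le-\kappa(m_n-C)/n^2$.*

### 2.2 Monotonicity

Let $\pi$ be a Gibbs measure for $g$, and set
$$J(s,\phi)=\frac{e^{-\frac12\sum_{y\sim0}(s-\phi_y)^2}}{\int_0^{2L}e^{g(t)-\frac12\sum_{y\sim0}(t-\phi_y)^2}\,dt}.$$
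Then $p_\pi(s)=\pi(J(s,\cdot))$. For a finite set $S\subset[0,2L]$, let $\pi^S$ be $\pi$ conditioned on $\phi_0\in S$. That is, $\pi^S$ is the probability measure proportional to
$$\sum_{s\in S}e^{g(s)}J(s,\phi)\,\delta_s(d\phi_0)\,\pi(d\phi_{\mathbb Z^2\setminus\{0\}}).$$

**Lemma 2.3.** *Let $L\le\tilde L$, and let $g,\tilde g$ be potentials on $[0,2L]$ and $[0,2\tilde L]$ such that $\tilde g-g$ is nondecreasing on $[0,2L]$. Let $\pi=\mu_g^-$ and $\tilde\pi\in\{\mu_{\tilde g}^-,\mu_{\tilde g}^+\}$. Then:*

1. *$\pi\le\tilde\pi$ and $\pi^S\le\tilde\pi^S$ stochastically.*
2. *The ratio of the density of $\phi_0$ under $\pi$ to its density under $\tilde\pi$ is nonincreasing.*
3. *$\pi^{\{s\}}$ is stochastically increasing in $s$.*

*Proof.* The finite-volume densities satisfy Holley's condition
$$\rho(\phi\wedge\phi')\,\tilde\rho(\phi\vee\phi')\ge\rho(\phi)\,\tilde\rho(\phi'),$$
also when $\phi_0$ is restricted to $S$. This gives the first claim in finite volume [KR80]. The third claim is monotonicity in the boundary values. Both pass to the limit because $J(s,\cdot)$ is local, positive and continuous. The second claim follows from the first, applied to two-point sets $S$. ∎

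We also use the Griffiths inequalities in the following form [Gin70], [Sim74, Section VIII.3]. Suppose that real spins $\sigma_x$ have density proportional to $\exp(\sum J_{xy}\sigma_x\sigma_y+\sum h_x\sigma_x)$ with respect to a product of even measures, where $J_{xy},h_x\ge0$. Then
$$\mathbb E\,\sigma_0\ge0,\qquad\operatorname{Cov}\big(\sigma_0,v(|\sigma_x|)\big)\ge0\quad\text{for bounded nondecreasing }v.\tag{2.2}$$

## 3 A repulsive force implies uniqueness

The first lemma is a form of the contact sum rule for confined fluids. It says that the forces on the two walls are equal.

**Lemma 3.1.** *If $\pi$ is a translation invariant Gibbs measure for $g_{b,b'}$, then*
$$\Pi(\pi)=e^{b'}p_\pi(2L)-(e^{b'}-1)p_\pi(2L-a).$$

*Proof.* Differentiating $J$ in $s$ gives
$$\int_0^{2L}e^{g_{b,b'}(s)}p_\pi'(s)\,ds=\sum_{y\sim0}\pi(\phi_y-\phi_0)=0.$$
Evaluate the integral on the three intervals on which $g_{b,b'}$ is constant. ∎

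The force is not the expectation of a monotone observable. However, its coefficients change sign only once, so it can be compared under a monotone likelihood ratio. This is the simplest case of the variation diminishing principle [Kar68].

**Lemma 3.2.** *In the setting of Lemma 2.3, let $g=g_{b,b'}$ and $\tilde g=g_{b,b''}$, and suppose that $\Pi(\tilde\pi)>0$. Then $\Pi(\pi)\ge\Pi(\tilde\pi)$. Equality forces $\phi_0$ to have the same law under $\pi$ and $\tilde\pi$.*

*Proof.* Let $\gamma$ be the nonincreasing ratio from Lemma 2.3. Then
$$\Pi(\pi)=\gamma(0)\,e^bp_{\tilde\pi}(0)-\gamma(a)\,(e^b-1)p_{\tilde\pi}(a)\ge\gamma(0)\,\Pi(\tilde\pi).$$
Since $\tilde\pi(\gamma(\phi_0))=1$, we have $\gamma(0)\ge1$, with equality only if $\gamma=1$ almost everywhere. ∎

**Proposition 3.3.** *For any $b\ge0$ and $L>a$, if $\Pi(\mu^-)>0$, then the slab model has a unique Gibbs measure.*

*Proof.* By reflection, $p_{\mu^+}(s)=p_{\mu^-}(2L-s)$. Lemma 3.1 therefore gives $\Pi(\mu^+)=\Pi(\mu^-)>0$. By Lemma 3.2, $\mu^-$ and $\mu^+$ have the same one-site marginals. They are stochastically ordered, so they coincide. ∎

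## 4 Estimates below the wetting point

In this section and the next, $L$ is large and $\varepsilon=\varepsilon_L$. We write
$$\theta=1-b/b_w,\qquad\nu=\mu^-_{g_{b,0}},\qquad\mu=\mu^-_{g_{b,b}}.$$
Thus $\nu\le\mu$. Let $B_r=\{x:|x|_\infty\le r\}$. Let $N_r$ and $N_r^+$ count the sites of $B_r$ with $\phi_x\le a$ and with $\phi_x\ge2L-a$, respectively.

For $0\le s\le s'\le a$, the nonnegativity of the heights gives
$$J(s,\phi)\le e^{2a^2}J(s',\phi).\tag{4.1}$$
Consequently, every Gibbs measure $\pi$ for $g_{b,b'}$ satisfies
$$c\,p_\pi(0)\le\pi(\phi_0\le a)\le C\,p_\pi(a).\tag{4.2}$$

### 4.1 The force and the number of contacts

**Lemma 4.1.** *If $0\le b<b_w$, then $\Pi(\nu)\ge c\,\varepsilon$.*

*Proof.* For $\ell\ge L$, let $\nu_\ell$ be the minimal Gibbs measure for $g_{b,0}$ on $[0,2\ell]$. By Lemma 3.1, $\Pi(\nu_\ell)=p_{\nu_\ell}(2\ell)>0$. By Lemma 3.2, $\Pi(\nu_\ell)\le\Pi(\nu)$.

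In $\Lambda_n$ with zero boundary values, the $\ell$-derivative of the logarithm of the partition function is twice the sum of the one-site densities at $2\ell$. These densities are bounded uniformly in $n$, and they converge to $p_{\nu_\ell}(2\ell)$ away from the boundary. Hence, for $T>0$,
$$F_{L+T}(g_{b,0})-F_L(g_{b,0})=2\int_L^{L+T}\Pi(\nu_\ell)\,d\ell\le2T\,\Pi(\nu).$$
Convexity and Lemma 2.2 give
$$F_L(g_{b,0})\le(1-\theta)F_L(g_{b_w,0})+\theta F_L(0)\le-c\,\varepsilon,$$
while $F_{L+T}(g_{b,0})\ge F_{L+T}(0)\ge-Ce^{-T}\varepsilon$. Take $T$ to be a large constant. ∎

From now on, $0<b<b_w$.

**Lemma 4.2.** *For $\pi\in\{\nu,\mu\}$ and $1\le r\le R$,*
$$c\,\varepsilon\le\pi(\phi_0\le a)\le C\varepsilon,\qquad\pi(N_r\mid\phi_0\le a)\le C.$$
*Moreover, $\mu(\phi_0\ge2L-a)\le\mu(\phi_0\le a)$.*

*Proof.* The last claim follows from $\mu^-\le\mu^+$ and reflection.

Put $t=b_w-b$. For $b'\in\{0,b\}$, Lemmas 2.1(3) and 2.2 give
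$$F_L(g_{b_w,b'})-F_L(g_{b,b'})\le F_L(g_{b_w,0})-F_L(g_{b,0})\le-F_L(0)\le C\varepsilon.$$
By Lemma 2.1(1), $\pi(\phi_0\le a)\le C\varepsilon$. By Lemma 2.1(2), $\pi(e^{tN_{2r}})\le e^{C\varepsilon r^2}$. Since $\varepsilon r^2\le1$, translation invariance yields
$$|B_r|\,\pi(N_r;\ \phi_0\le a)\le\pi(N_{2r}^2)\le\frac2{t^2}\,\pi(e^{tN_{2r}}-1)\le C\varepsilon r^2.$$

It remains to bound $\pi(\phi_0\le a)$ from below. As $\nu\le\mu$, it suffices to treat $\mu$. Let $\nu_0$ be the minimal Gibbs measure for $g=0$. Using Lemma 2.1(1) twice,
$$2b\,\mu(\phi_0\le a)\ge\mu(g_{b,b}(\phi_0))\ge F_L(g_{b,b})-F_L(0)\ge b\,\nu_0(\phi_0\le a).$$
By (4.2) and Lemma 4.1 with $b=0$, the right side is at least $c\,p_{\nu_0}(0)=c\,\Pi(\nu_0)\ge c\,\varepsilon$. ∎

### 4.2 The interface seen from a contact

For $\pi\in\{\nu,\mu\}$ write $\hat\pi=\pi^{\{0,a\}}$. By Lemma 2.3, $\hat\nu\le\hat\mu$.

**Lemma 4.3.** *Let $r=\lfloor R/L\rfloor$. Then*
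$$\hat\nu(N_r)+\hat\mu(N_r)\le C,\qquad\hat\mu(N_r^+)\le\frac C{L^2},\qquad\frac1{|B_r|}\sum_{x\in B_r}\big(\hat\mu(\phi_x)-\hat\nu(\phi_x)\big)\le C\log L.$$

*Proof.* Let $X\ge0$ be a local function of the heights off the origin. If $X$ is nondecreasing, Lemma 2.3(3) gives
$$\hat\pi(X)\le\pi(X\mid\phi_0>a)\le(1+C\varepsilon)\,\pi(X).\tag{4.3}$$
If $X$ is nonincreasing, the same lemma gives $\pi^{\{a\}}(X)\le\pi(X\mid\phi_0\le a)$. Also, (4.1) gives $p_\pi(0)\,\pi^{\{0\}}(X)\le C\pi(X;\ \phi_0\le a)$. Dividing the latter bound by $p_\pi(0)+p_\pi(a)$ and using (4.2), we obtain for nonincreasing $X$
$$\hat\pi(X)\le C\,\pi(X\mid\phi_0\le a).\tag{4.4}$$
The first two claims follow from (4.3), (4.4) and Lemma 4.2.

Since $\mu(\phi_x)\le L$, (4.3) also gives $\hat\mu(\phi_x)\le L+1$ for all $x$. For the third claim it is therefore enough to show that $\hat\nu(Y)\le C\log L$, where
$$Y=\frac1{|B_r|}\sum_{x\in B_r}(L-\phi_x).$$
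Take $n=\lfloor R/L^2\rfloor$, $\lambda=\theta\kappa/n^2$ and $u(s)=\lambda(L-s)$. Convexity and Lemma 2.2 give
$$F_L(g_{b,0}+u)\le(1-\theta)F_L(g_{b_w,0})+\theta F_L(u/\theta)\le\lambda(L-m_n+C).$$
Here $L-m_n\le C\log L$, and $-F_L(g_{b,0})\le C\varepsilon\le C\lambda$. By Lemma 2.1(2), there is a constant $C_1$ with
$$\nu\Big(e^{\lambda|B_r|(Y-C_1\log L)}\Big)\le1.$$
As $\lambda|B_r|\ge cL^2$, we get $\nu(Y>C_1\log L+1)\le e^{-cL^2}$. Since $Y\le L$ and $\nu(\phi_0\le a)\ge c\,\varepsilon$, it follows that $\nu(Y_+\mid\phi_0\le a)\le C\log L$. Now apply (4.4) to $Y_+$ with $\phi_0$ replaced by $0$. On $\{\phi_0\le a\}$ this replacement changes $Y$ by at most $1$. ∎

## 5 The soft mode phase – proof of Theorem 1.2

### 5.1 The influence of the boundary values

Fix a square $B=B_k$ and boundary values $\eta$ in $[0,2L]$. Let $Q^\eta$ be the finite-volume Gibbs measure in $B$ for $g_{b,0}$, conditioned on $\phi_0\in\{0,a\}$. Let $G$ be the variance of $\phi_0$ under $\mathbb P_B$.

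**Lemma 5.1.** *Let $\eta\le\eta'$, and let $h$ be the value at $0$ of the harmonic extension of $\eta'-\eta$ to $B$. For every $K>0$,*
$$Q^{\eta'}(\phi_0=a)-Q^\eta(\phi_0=a)\le e^{2bK}\frac{ah}{2G}+Q^\eta(N_k>K)+Q^{\eta'}(N_k>K).$$

*Proof.* We use duplicated variables, as in [Leb74]. Let $\phi\sim Q^\eta$ and $\phi'\sim Q^{\eta'}$ be independent, and set
$$\Sigma=\frac{\phi'+\phi}2,\qquad D=\frac{\phi'-\phi}2.$$
The left side of the claim equals $\mathbb E\operatorname{sgn}D_0$. We condition on $\Sigma$. If $\Sigma_0\ne a/2$, then $D_0=0$, so assume that $\Sigma_0=a/2$.

We have $H_B(\phi)+H_B(\phi')=2H_B(\Sigma)+2H_B(D)$. Hence the conditional law of $D$ is the last of the following three measures.

- $P_1$ is the Gaussian measure with density proportional to $e^{-2H_B(D)}$ and boundary values $(\eta'-\eta)/2\ge0$, conditioned on $|D_0|=a/2$.
- $P_2$ is $P_1$ conditioned on $|D_x|\le\min(\Sigma_x,2L-\Sigma_x)$ for all $x\in B\setminus\{0\}$.
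- $P_3$ is $P_2$ tilted by $e^{b\mathcal N}$, where $\mathcal N=N_k(\Sigma+D)+N_k(\Sigma-D)$.

Before the conditioning in $P_1$, the variable $D_0$ is normal with mean $h/2$ and variance $G/2$. Applying (2.2) to one constraint at a time therefore gives
$$P_2(\operatorname{sgn}D_0)\le P_1(\operatorname{sgn}D_0)=\tanh\frac{ah}{2G}\le\frac{ah}{2G}.$$

For fixed $\Sigma$, the count $\mathcal N$ is a function of $|D|=(|D_x|)_x$. So the conditional expectation $M$ of $\operatorname{sgn}D_0$ given $|D|$ is the same under $P_2$ and $P_3$. By the first inequality in (2.2), $0\le M\le1$. Since $P_2(e^{b\mathcal N})\ge1$,
$$P_3(\operatorname{sgn}D_0)=P_3(M)\le e^{2bK}P_2(M)+P_3(\mathcal N>2K).$$
Here $P_2(M)=P_2(\operatorname{sgn}D_0)$. Averaging over $\Sigma$ proves the lemma. ∎

### 5.2 Uniqueness and the force

For $\pi\in\{\nu,\mu\}$ put
$$q_\pi=\hat\pi(\phi_0=a)=\frac{p_\pi(a)}{p_\pi(0)+p_\pi(a)},$$
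so that
$$\Pi(\pi)=\big(p_\pi(0)+p_\pi(a)\big)\big(e^b-(2e^b-1)q_\pi\big).\tag{5.1}$$
By (4.2) and Lemma 4.2, $p_\nu(0)\le C\varepsilon$. Since $\Pi(\nu)>0$ and $b>0$, also $p_\nu(a)\le C\varepsilon$. Lemma 4.1 now gives
$$e^b-(2e^b-1)q_\nu\ge c.\tag{5.2}$$

We claim that $q_\mu-q_\nu\to0$ as $L\to\infty$. Let $r=\lfloor R/L\rfloor$ and $d(x)=\hat\mu(\phi_x)-\hat\nu(\phi_x)\ge0$. By Lemma 4.3, some integer $k\in[r/2,r-1]$ satisfies
$$\sum_{|x|_\infty=k+1}d(x)\le Cr\log L.$$
Couple the boundary values $\eta$ and $\eta'$ of $B_k$ under $\hat\nu$ and $\hat\mu$ so that $\eta\le\eta'$. The harmonic measure from $0$ gives mass at most $C/k$ to each boundary site, and $G\ge c\log k$ (see [LL10]). In the notation of Lemma 5.1, we thus have
$$\mathbb E\,h\le C\log L,\qquad G\ge cL.$$

Given $\eta$, the law of the heights in $B_k$ under $\hat\nu$ is $Q^\eta$. Given $\eta'$, their law under $\hat\mu$ is $Q^{\eta'}$ tilted by $e^{bN_k^+}$. The density of this tilt is at most $1$ on $\{N_k^+=0\}$. So the tilted measure is within total variation distance $\hat\mu(N_k^+>0\mid\eta')$ of $Q^{\eta'}$. Lemmas 5.1 and 4.3 yield
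$$0\le q_\mu-q_\nu\le Ce^{2bK}\frac{\log L}L+\frac CK+\frac C{L^2}.$$
Letting $L\to\infty$ and then $K\to\infty$ proves the claim.

For large $L$, (5.2) therefore holds for $q_\mu$ too, with a smaller constant. By (5.1), (4.2) and Lemma 4.2,
$$c\,\varepsilon\le c\,p_\mu(a)\le\Pi(\mu)\le e^bp_\mu(0)\le C\varepsilon.$$
Proposition 3.3 gives uniqueness.

### 5.3 The susceptibility

Write $\chi=\sum_x\operatorname{Cov}_\mu(\phi_0,\phi_x)$. All terms are nonnegative.

*Upper bound.* Consider the slab model on the torus of side $n$, and define $p_n$ and $\Pi_n$ as before. By uniqueness the torus measures converge to $\mu$, so $\Pi_n\to\Pi(\mu)$.

Let $w_x(s)=\mathbb E[L-\phi_0\mid\phi_x=s]$ on the torus. This function is nonincreasing, and $w_x(2L-s)=-w_x(s)$. Hence $|w_x|\le w_x(0)$, and
$$0\le\operatorname{Cov}(\phi_0,\phi_x)=\mathbb E\big[w_x(\phi_x)(L-\phi_x)\big]\le L\,w_x(0).$$
Translating both walls and both wells by $t$ changes $\mathbb E\phi_0$ from $L$ to $L+t$. Differentiate at $t=0$. The two walls contribute equally, and we get
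$$1=2\sum_x\Big(e^bp_n(0)\,w_x(0)-(e^b-1)p_n(a)\,w_x(a)\Big)\ge2\,\Pi_n\sum_xw_x(0).$$
Fatou's lemma gives $\chi\le L/(2\Pi(\mu))\le CL/\varepsilon$.

*Lower bound.* Let $\rho=\lfloor\delta R\rfloor$ and $A=\{N_\rho=N_\rho^+=0\}$. By Lemma 4.2, $\mu(A)\ge1/2$ if $\delta$ is a small constant. The function $v_x=a(1-|x|_\infty/\rho)_+$ has energy $H(v)\le C$, and its average over $B_\rho$ is at least $3c_1$ for a constant $c_1>0$.

Let $\bar\phi$ be the average of $\phi$ over $B_\rho$, and let $E=A\cap\{|\bar\phi-L|\le c_1\}$. For $\phi\in E$, the configurations $\phi\pm v$ stay in the slab and lose no pinning reward. Also $H(\phi+v)+H(\phi-v)=2H(\phi)+2H(v)$. The Cauchy–Schwarz inequality gives
$$\mu(E+v)\,\mu(E-v)\ge e^{-2H(v)}\mu(E)^2.$$
Both shifted events are contained in $\{|\bar\phi-L|>c_1\}$. The probability $z$ of this last event thus satisfies $z\ge e^{-C}(1/2-z)$, so $z\ge c$. Hence
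$$c\le\operatorname{Var}_\mu(\bar\phi)\le\chi/|B_\rho|,$$
which gives $\chi\ge c/\varepsilon$ and completes the proof of Theorem 1.2. ∎

## 6 Coexistence above the wetting point – proof of Theorem 1.3

Let $f=f(b)>0$. By Lemma 2.2(1), $F_L(g_{b,b})\ge F_L(g_{b,0})\ge f/2$ for large $L$. Put $\alpha=\min(f/4,1/2)$. Let $t_0$ be a large constant, let $t_0\le t<L$, and let $K$ be the largest integer with
$$32\,bK^3\le\alpha(t-a)^2.$$

Cover a torus of side $n\in2K\mathbb N$ by the *blocks* $Kz+\{0,\dots,K\}^2$. Call a block *low* if all its heights are at most $t$, *high* if they are all at least $2L-t$, and *bad* otherwise.

Suppose that a bad block has a site in one of the wells. Then two of its heights differ by at least $t-a$. The two sites are joined by a path of at most $2K$ edges, so the edges of the block carry energy at least $(t-a)^2/(4K)$. A block has at most $4K^2$ sites, and an edge lies in at most two blocks. So if all blocks are bad,
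$$\sum_xg_{b,b}(\phi_x)\le\frac{32\,bK^3}{(t-a)^2}\,H(\phi)\le\alpha H(\phi).$$
Rescaling the heights by $\sqrt{1-\alpha}$ gives
$$\limsup_{n\to\infty}\frac1{n^2}\log\mathbb P(\text{all blocks are bad})\le F_{L\sqrt{1-\alpha}}(0)-\tfrac12\log(1-\alpha)-F_L(g_{b,b})\le\alpha-\frac f2\le-\frac f4.$$

The torus measure is reflection positive with respect to lines of sites. The chessboard estimate [FILS78, Bis09] bounds the probability that $j$ given blocks are bad by $\mathbb P(\text{all blocks are bad})^{jK^2/n^2}$. Let $\pi$ be a subsequential limit of the torus measures. It is a Gibbs measure, it is invariant under $\phi\mapsto2L-\phi$, and
$$\pi(j\text{ given blocks are bad})\le\delta^j,\qquad\delta=e^{-fK^2/4}.$$

For $t_0$ large, $\delta$ is small and the Peierls argument applies. Almost surely the blocks that are not bad form exactly one infinite cluster, and a given block belongs to it with probability at least $1-C\delta$. Adjacent blocks share sites and $t<L$, so this cluster is entirely low or entirely high.

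The event $E$ that there is an infinite low cluster is a tail event, and $\pi(E)=1/2$ by symmetry. Thus $\pi(\cdot\mid E)$ is a Gibbs measure, and it dominates $\mu^-$. Therefore
$$\mu^-(\phi_0>t)\le\pi(\phi_0>t\mid E)\le C\delta\le Ce^{-ct^{4/3}}.$$
Adjusting the constants covers $t<t_0$ and $L\le t\le2L$. This proves Theorem 1.3, and with it Theorem 1.1. ∎

## 7 Last remark on the critical window

Our constants degenerate as $b\to b_w$. We therefore do not determine the sign or the size of $b_c(L)-b_w$, nor the order of the transition at $b_c(L)$, on which [PE90, PE92] make finer predictions. The proof uses real-valued heights in Lemma 3.1 and the Gaussian interaction in Lemmas 2.2 and 5.1. It does not cover the Ising film itself.

## Appendix A Proof of Lemma 2.2

We use four published results.

- **Tightness of the maximum** [BZ12]. Under $\mathbb P_{\Lambda_n}$, the variables $\max\phi-m_n$ are tight.
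- **Anderson's inequality** [And55]. The measure of a symmetric convex set under a centred Gaussian law does not increase if the set is translated or the covariance is increased.
- **The Gaussian correlation inequality** [Roy14]. Symmetric convex sets are positively correlated under a centred Gaussian law.
- **Prékopa's theorem** [Pre73]. Marginals of log-concave functions are log-concave.

We also need two consequences of the Poincaré inequality and the interior estimates for harmonic functions [LL10]. Let $h$ be harmonic inside a square of side $n$, and let $\mathcal E(h)$ be its energy on that square. Let $\bar h$ be its average over a set containing at least half of the sites. For $x,y$ in the concentric square of side $n/3$,
$$|h_x-\bar h|^2\le C\mathcal E(h),\qquad|h_x-h_y|^2\le C\frac{|x-y|^2}{n^2}\mathcal E(h).\tag{A.1}$$
Harmonic replacement decreases the energy, and a linear functional $\ell$ with $\ell(\phi)^2\le AH_\Lambda(\phi)$ for all $\phi$ has variance at most $A/2$ under $\mathbb P_\Lambda$. We use these two facts to turn (A.1) into variance bounds.

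*Part 1.* Clearly $F_L(g_{b,0})$ is nondecreasing in $L$, and it is at most the lower limit of the expression defining $f(b)$.

For the converse, cut a large square into copies of $\Lambda_k$ by grid lines, and restrict the heights on the grid to $[0,1]$. For $s\ge0$ and $\eta\in[0,1]$ we have $(s-\eta)^2\le s^2+1$. Hence
$$F_L(g_{b,0})\ge\frac1{(k+1)^2}\log\mathbb E_{\Lambda_k}\Big[e^{b\,\#\{x\in\Lambda_k:\ \phi_x\le a\}};\ 0\le\phi\le2L\Big]-o_k(1),$$
with an error independent of $L$. Let $L\to\infty$ and then $k\to\infty$. This also shows that the limit defining $f(b)$ exists.

*Part 2.* We use the boundary value $L$ and recentre the heights. The quantity to estimate is then $\mathbb P_\Lambda(\max|\phi|\le L)$.

For the upper bound, cut $\Lambda$ by grid lines into squares of side $n=\lfloor KR\rfloor$. If the constant $K$ is large, tightness gives $\mathbb P_{\Lambda_n}(\max|\phi|\le L)\le1/2$ for large $L$. Given the grid values, the fields in the squares are independent translates of zero-boundary fields. Anderson's inequality yields
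$$F_L(0)\le-\frac{\log2}{(n+1)^2}\le-c\,\varepsilon_L.$$

For the lower bound, let $n=\lfloor R/K\rfloor$, and partition $\Lambda=\Lambda_{jn}$ into $j^2$ squares $B$ of side $n$. Let $X_B$ be the average of $\phi$ over $B$, and set
$$A_0=\{|X_B|\le1\text{ for all }B\},\qquad A_B=\Big\{\max_B|\phi-X_B|\le L-1\Big\}.$$
By the Gaussian correlation inequality,
$$\mathbb P_\Lambda(\max|\phi|\le L)\ge\mathbb P_\Lambda(A_0)\prod_B\mathbb P_\Lambda(A_B).$$

The Poincaré inequality gives $H_{\Lambda_j}(X)\le CH_\Lambda(\phi)$. So the covariance of $X$ is at most $C$ times that of $\mathbb P_{\Lambda_j}$. By Anderson's inequality,
$$\mathbb P_\Lambda(A_0)\ge\mathbb P_{\Lambda_j}(\max|\phi|\le c)\ge e^{-Cj^2}.$$

To bound $\mathbb P_\Lambda(A_B)$ from below, we may enlarge $\Lambda$, again by Anderson's inequality. So assume that $\Lambda$ contains the square $B^+$ of side $3n$ concentric with $B$. On $B^+$ write $\phi=\psi+h$, where $\psi$ has zero boundary values and $h$ is harmonic. The average of $\psi$ over $B$ has bounded variance. By (A.1) and Dudley's entropy bound, the oscillation of $h$ on $B$ has bounded expectation. Tightness now gives $\mathbb P_\Lambda(A_B)\ge1/2$ for large $L$, provided that the constant $K$ is large. Thus $F_L(0)\ge-C/n^2\ge-C\varepsilon_L$.

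*Part 3.* Let $Q=\Lambda_{n-1}$, let $Q'$ be a central square of side $\lfloor n/3\rfloor$, and let $\psi\sim\mathbb P_Q$. For $y\in\mathbb R^{Q'}$ define
$$\Gamma(y)=\log\mathbb P(y+\psi\ge0\text{ on }Q').$$
This function is smooth, nondecreasing and nonpositive. It is concave by Prékopa's theorem.

For a large constant $k$ and all large $n$,
$$\Gamma\big((m_n+k)\mathbf 1\big)\ge\log\tfrac34,\qquad\Gamma\big((m_n-k)\mathbf 1\big)\le\log\tfrac58.$$
The first bound is tightness. For the second, write $\psi$ on $Q'$ as the sum of a zero-boundary field and an independent centred Gaussian field. The minimum of the former is below $-(m_n-k)$ with probability at least $3/4$. At its minimizer, the latter is nonpositive with probability at least $1/2$.

Put $\kappa=\log(6/5)/(4k)$. By the mean value theorem, there is $t\in[m_n-k,m_n+k]$ such that the partial derivatives of $\Gamma$ at $t\mathbf 1$ have sum $A\ge2\kappa$. Let $\omega=\nabla\Gamma(t\mathbf 1)/A$, which is a probability vector on $Q'$. Since $\Gamma\le0$ and $\Gamma$ lies below its tangent plane,
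$$\Gamma(y)\le\frac{2\kappa}A\,\Gamma(y)\le2\kappa\big(\langle\omega,y\rangle-t\big).\tag{A.2}$$

Now let $\lambda=\kappa/n^2$ and $\Lambda=\Lambda_{jn-1}$. Partition $\{0,\dots,jn-1\}^2$ into $j^2$ cells of side $n$, each containing a translate of $Q$. Write $\phi=h+\psi$, where $h$ is the harmonic extension of the grid values and $\psi$ consists of independent zero-boundary fields. In each cell, the Cauchy–Schwarz inequality and (A.2) give
$$\mathbb E\Big[e^{-\lambda\sum_Q\psi_x};\ h+\psi\ge0\text{ on }Q'\ \Big|\ h\Big]\le e^{C+\kappa(\langle\omega,h\rangle-t)}.$$
Writing $\bar h$ for the average of $h$ over a cell, we obtain
$$\mathbb E_\Lambda\Big[e^{-\lambda\sum_x\phi_x};\ \phi\ge0\Big]\le e^{j^2(C-\kappa t)}\ \mathbb E_\Lambda\exp\Big(\kappa\sum_{\text{cells}}\big(\langle\omega,h\rangle-\bar h\big)\Big).$$
By (A.1), the square of the last sum is at most $Cj^2H_\Lambda(\phi)$. The sum is thus a centred Gaussian variable with variance at most $Cj^2$, and the last expectation is at most $e^{Cj^2}$. Take logarithms, divide by $j^2n^2$ and let $j\to\infty$. This gives $F_L(u)\le-\lambda(m_n-C)$. ∎
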